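# The Chern Numbers of Monopoles Stretched by Arbitrary Interactions in Spinor Bose Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the mean-field Chern numbers of Dirac and Yang monopoles in a spinor condensate for every finite-body interaction. The Chern number of a closed surface is the enclosed part of a positive unit charge, which we construct from the interaction. A stretched Dirac monopole is always compact and contractible. A Yang monopole behaves differently: almost every two-body interaction stretches it to infinity, so that $C_2<1$ on every closed surface. On a sphere of radius $R$, the deficit $1-C_2$ decays as $1/R$, or as $1/R^2$ with time-reversal symmetry, and we compute both coefficients. Chern numbers on displaced spheres of a single radius determine the effective interaction up to a constant. For the Dirac monopole we also prove that the non-integer values are the limit of the exact $N$-boson Berry flux, provided $N\to\infty$ is taken before the adiabatic limit.

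---

A degeneracy in a family of quantum states is a source of Berry curvature [1]. In a two-level system it is a Dirac monopole in three dimensions, with first Chern number $C_1=1$. In a four-level system with Kramers degeneracy it is a Yang monopole [2] in five dimensions, with second Chern number $C_2=1$. Both numbers have been measured [3,4], the second in a Bose condensate, where interactions dominate close to the degeneracy.

Wu, Zhang and Liu [5] found that attraction spreads the Dirac monopole of a two-mode condensate over a disc. Ho and Li [6] treated both signs of one axially symmetric coupling, for both monopoles. They obtained Chern numbers that fall continuously as a displaced sphere crosses a bounded singular manifold, and proposed using this to find the manifold's shape. Related nodal lines and surfaces occur in nonlinear Weyl semimetals [7]. Yan and Zhou [8] studied the Yang monopole with density interactions at finite particle number, and found integer charges and three-dimensional level crossings.

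These works treat particular models. Here we solve the mean-field problem for all interactions, together with its inverse. The solution shows that a bounded Yang monopole is exceptional, and it corrects the repulsive Yang case of Ref. [6]. Proofs are in the Supplementary Material.

We work in the single-mode approximation. The energy per particle of a unit spinor $\Phi$ is

$$
\mathcal E(\Phi)=-\mathbf b\cdot\mathbf m+\mathcal U(\Phi),\qquad \mathbf m=\Phi^\dagger\boldsymbol\Gamma\Phi,\qquad \mathbf b\in\mathbb R^d. \tag{1}
$$

For the Dirac monopole, $d=3$ and $\boldsymbol\Gamma=\boldsymbol\sigma$. For the Yang monopole, $d=5$ and $\boldsymbol\Gamma=(\tau_x,\tau_y,\tau_z\sigma_x,\tau_z\sigma_y,\tau_z\sigma_z)$. The interaction $\mathcal U$ is any real polynomial in the entries of $\Phi\Phi^\dagger$. Two-body interactions have degree at most two.

In both cases $\mathbf m$ lies on the unit sphere $S=S^{d-1}$. Let $|S|$ be its area and $\omega$ its area form, normalized to one. The Chern number on the boundary of a region $V$ is the solid angle swept out by the ground-state spin vector [6]:

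$$
C(\partial V)=\int_{\partial V}\mathbf m^*\omega. \tag{2}
$$

As in Ref. [6], the integral runs over the points where $\mathbf m(\mathbf b)$ is smooth. For $d=5$ it is the second Chern number of the projector $P=(1+\mathbf m\cdot\boldsymbol\Gamma)/2$. This projects onto the Kramers doublet spanned by $\Phi$ and $\mathcal T\Phi$, where $\mathcal T$ is time reversal. If $\mathcal U$ is $\mathcal T$-invariant, both are ground states. Otherwise $P$ is the doublet containing the condensate.

***Arbitrary interactions:*** The field couples only to $\mathbf m$. The ground state therefore minimizes $u(\mathbf m)-\mathbf b\cdot\mathbf m$, where the effective interaction is

$$
u(\mathbf m)=\min\{\mathcal U(\Phi):\Phi^\dagger\boldsymbol\Gamma\Phi=\mathbf m\}. \tag{3}
$$

For $d=3$, $u=\mathcal U$. For $d=5$, the minimum runs over the Bloch sphere of the doublet.

The function $u$ is smooth at almost every $\mathbf m$. Write $\nabla u$ and $H$ for its gradient and Hessian on $S$, and define

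$$
t_*(\mathbf m)=\sup_{\mathbf m'\ne\mathbf m}\frac{u(\mathbf m)+\nabla u(\mathbf m)\cdot\mathbf m'-u(\mathbf m')}{1-\mathbf m\cdot\mathbf m'},\qquad
\mathbf s(\mathbf m)=\nabla u(\mathbf m)+t_*(\mathbf m)\,\mathbf m. \tag{4}
$$

Let $\mu$ be the probability distribution of $\mathbf s(\mathbf m)$ when $\mathbf m$ is uniform on $S$. Its support $\Sigma$ is the stretched monopole.

Call a bounded region $V$ *admissible* if its boundary is smooth, crosses straight lines a bounded number of times, and satisfies $\mu(\partial V)=0$. Among concentric balls, all but countably many are admissible.

**Theorem 1.** *For almost every $\mathbf m$, the fields for which $\mathbf m$ is a ground-state spin vector form the ray $\mathbf b=\nabla u+t\mathbf m$, $t\ge t_*$. Along the open ray, the integrand of (2) is the flux of*

$$
\mathbf B=\frac{\mathbf m}{|S|\det(t+H)}. \tag{5}
$$

*For every admissible $V$,*

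$$
C(\partial V)=\mu(V). \tag{6}
$$

Thus the field lines are straight, and $\mu$ counts their starting points. At a starting point, either a second minimum appears or the Hessian $t+H$ develops a zero mode. For every interaction, $C$ lies between 0 and 1 and cannot decrease when $V$ grows.

***Interaction effects on a Dirac monopole:*** For $d=3$, the set $\Sigma$ is always compact and contractible. No interaction can turn it into a ring, a closed shell or several pieces. Geometrically, $\Sigma$ is the cut locus, or closed medial axis, of a convex body with support function $u+\text{const}$. Its contractibility is an instance of a known property of medial axes [9].

The charge is explicit whenever $u$ is quadratic, which covers every two-body interaction for $d=3$. In either dimension, a shift of $\mathbf b$ and a rotation bring such a $u$ to the form $\frac12\sum_i a_im_i^2+\text{const}$, with $a_1,\dots,a_r>0$ and the remaining $a_i$ zero. Here $r<d$. Then $\Sigma$ is a solid $r$-dimensional ellipsoid with charge density

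$$
\frac{d\mu}{d^rb}=\frac{|S^{d-r-1}|}{|S^{d-1}|\,a_1\cdots a_r}\Big(1-\sum_{i\le r}\frac{b_i^2}{a_i^2}\Big)^{(d-r-2)/2}. \tag{7}
$$

The generic two-body Dirac monopole is an elliptical disc. The segment and circular disc of Refs. [5,6] are its two axially symmetric limits.

***Interaction effects on a Yang monopole:*** The Yang doublet has $C_2=1$, so one cannot choose a state in it continuously over all of $S^4$. The minimizer in (3) must therefore be non-unique somewhere. This generically puts a crease or a cone into $u$, and spin vectors close to it become ground states only in very large fields.

Two-body interactions form a 100-dimensional space, and the $\mathcal T$-invariant ones form a 55-dimensional subspace. An interaction in this subspace restricts on each doublet to a quadratic form $\mathbf n\cdot A(\mathbf m)\mathbf n$ in the Bloch vector $\mathbf n$. Let $\lambda_1\le\lambda_2\le\lambda_3$ be the eigenvalues of $A$, so that $u=\lambda_1$.

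Call the interaction *conical* if the following hold:

- The set $Z=\{\lambda_1=\lambda_2\}\subset S^4$ is a nonempty smooth closed surface, and $\lambda_3>\lambda_2$ on it.
- The half-gap $(\lambda_2-\lambda_1)/2$ grows linearly in every direction normal to $Z$.

Denote the largest and smallest normal slopes by $k_1\ge k_2>0$.

**Theorem 2.** *Let $C_2(R)$ be the Chern number on the sphere $|\mathbf b|=R$.*

*(a) For every interaction,*

$$
\lim_{R\to\infty}R\,[1-C_2(R)]=\kappa_1=\int_S\operatorname{tr}H\,d\omega\ge0, \tag{8}
$$

*where the integral runs over the smooth points of $u$. One has $\kappa_1>0$ on an open, dense, full-measure set of two-body interactions.*

*(b) Almost every $\mathcal T$-invariant two-body interaction is conical. For every conical interaction,*

$$
\lim_{R\to\infty}R^2\,[1-C_2(R)]=\kappa_2=\frac{3}{8\pi}\int_Z\frac{k_1^3}{k_2}\,dA>0. \tag{9}
$$

In both generic cases $\Sigma$ is unbounded, and Theorem 1 gives $C_2<1$ on every admissible surface. This holds however weak the interaction is.

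Two examples connect this to earlier work:

$$
\mathcal U_{\rm I}=\frac\gamma2\langle\tau_z\rangle^2,\qquad
\mathcal U_{\rm II}=\frac\gamma2\big(\langle\tau_z\rangle^2+\langle\sigma_z\rangle^2+\langle\tau_z\sigma_z\rangle^2\big)=2\gamma\sum_{i=1}^4|\Phi_i|^4-\frac\gamma2. \tag{10}
$$

The first is the model of Ref. [6]. The second is the mean-field form of the interaction $g\sum_i n_i^2$ of Ref. [8], with $\gamma=gN/2$.

***Repulsive interaction $\gamma>0$:*** For $\mathcal U_{\rm I}$ we find $u=0$, so the monopole is not stretched and $C_2$ jumps. The states used in Ref. [6] are stationary, but they are generally not minima. An equal superposition of the noninteracting Kramers partners defined there has $\langle\tau_z\rangle=0$, and attains the lower bound $\mathcal E=-|\mathbf b|$.

The repulsive $C_2$ formula of Ref. [6] is instead the correct answer for $\mathcal U=\gamma(m_3^2+m_4^2+m_5^2)/2$. For that interaction, (7) gives a uniformly charged three-dimensional ball.

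For $\mathcal U_{\rm II}$ we find $u=\gamma m_5^2/2$. The charge has density $\frac{3}{4\gamma}(1-b_5^2/\gamma^2)$ on the segment $|b_5|\le\gamma$. This is the segment occupied by the finite-$N$ monopoles of Ref. [8].

***Attractive interaction $\gamma<0$:*** For $\mathcal U_{\rm I}$ we find $u=|\gamma|(m_1^2+m_2^2)/2+\text{const}$. Equation (7) with $r=2$ then reproduces the attractive result of Ref. [6].

The interaction $\mathcal U_{\rm II}$ is conical. Its surface $Z$ is the torus $m_5=0$, $m_1^2+m_2^2=m_3^2+m_4^2$, and

$$
1-C_2(R)\sim\frac{3\pi\gamma^2}{16R^2}. \tag{11}
$$

Thus an attractive on-site interaction already stretches the monopole to infinity. The cone over $Z$ is the set on which Ref. [8] found a crossing of excited levels at even $N$.

***Recovering the interaction:*** The Chern numbers contain more than the shape of $\Sigma$. For a Lipschitz function $v$ on $S$, put $E_v(\mathbf b)=\min_{\mathbf m}[v(\mathbf m)-\mathbf b\cdot\mathbf m]$.

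**Theorem 3.** *Fix any $R>0$. The Chern numbers on displaced spheres of radius $R$ determine $\mu$. Up to a constant, $u$ is the unique maximizer of the concave functional*

$$
J[v]=\int\big[E_v(\mathbf b)+|\mathbf b|\big]\,d\mu-\int_S v\,d\omega. \tag{12}
$$

Since the Chern numbers depend only on $u$, no more can be recovered from them. The functional is of Kantorovich's dual type [10]. Oliker and Bertrand used related functionals to reconstruct convex bodies from their curvature [11].

***Finite particle number:*** An exact gapped ground state has an integer Chern number, and its large-$N$ limit need not agree with (6). For $u=-|\gamma|m_z^2/2$, the exact degeneracy stays at $\mathbf b=0$ for all $N$ [5]. The exact flux per particle through a small sphere around it is therefore 1, while $\mu(V)<1$. Noncommuting adiabatic and large-$N$ limits are known from tunneling problems [12]. We now show that the opposite order of limits gives $\mu$.

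For $N$ two-mode bosons, let $\mathbf X=\sum_i\boldsymbol\sigma^{(i)}$ and

$$
\hat H_N=-\mathbf b\cdot\mathbf X+N\,u(\mathbf X/N),
$$

with any fixed Hermitian ordering of the polynomial $u$. Let $\psi$ be a ground state, $E_N$ its energy, and $K=\hat H_N-E_N$. Define

$$
F^\eta_{ab}=2\operatorname{Im}\langle X_a\psi|(K^2+\eta^2)^{-1}|X_b\psi\rangle,\qquad
C_N^\eta=\frac1{4\pi N}\int_{\partial V}\epsilon_{abc}F^\eta_{ab}\,\nu_c\,dA, \tag{13}
$$

where $\boldsymbol\nu$ is the outward normal. This is the Kubo form of the ramp response [13] for a perturbation switched on at rate $\eta$. For a gapped ground state, $F^\eta$ tends to the Berry curvature as $\eta\to0$.

**Theorem 4.** *For $d=3$, every interaction and every admissible $V$,*

$$
\lim_{N\to\infty}C_N^\eta=\int_{\partial V}\frac{\mathbf m\cdot\boldsymbol\nu\;dA}{4\pi[\det(t+H)+\eta^2/4]},\qquad
\lim_{\eta\to0}\lim_{N\to\infty}C_N^\eta=\mu(V). \tag{14}
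$$

The surface is allowed to cut the singular manifold. There, for their model, the authors of Ref. [5] found numerically that the unbroadened curvature diverges exponentially with $N$.

***Final remarks:*** The distribution $\mu$ gives every mean-field Chern number of a stretched monopole, and it determines the effective interaction. For the Yang monopole, the topology responsible for $C_2=1$ also prevents a generic interacting condensate from reaching that value on any finite surface. The power with which it is approached distinguishes generic interactions with and without time-reversal symmetry. Our Yang results are mean-field statements; we have proved the many-body limit only for the Dirac monopole.

---

# Supplementary Material

## I. The Chern numbers for an arbitrary interaction

**Properties of $u$.** Let $\Phi$ attain the minimum (3) at $\mathbf m$. For $\mathbf m\cdot\mathbf m'\ge0$, the unit spinor

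$$
\Phi'=\frac{(1+\mathbf m'\cdot\boldsymbol\Gamma)\Phi}{\sqrt{2+2\,\mathbf m\cdot\mathbf m'}} \tag{S1}
$$

has spin vector $\mathbf m'$. Hence $\mathcal U(\Phi')$ is a smooth function of $\mathbf m'$ that lies above $u$ and touches it at $\mathbf m$. Its first and second derivatives are bounded independently of $\Phi$.

It follows that $u$ is Lipschitz and semiconcave. Its distributional Hessian is therefore a finite measure, bounded above by a constant $\Lambda$, with nonpositive singular part [14]. In particular, $H\le\Lambda$ and $H$ is integrable.

Functions defined from polynomials by minima, suprema and derivatives are semialgebraic. Such functions are analytic outside a closed semialgebraic set of lower dimension [15]. This applies to $u$. It also applies to $t_*$, which is finite wherever $u$ is smooth. Let $S_0\subset S$ be an open semialgebraic set of full measure on which both are analytic.

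Letting $\mathbf m'\to\mathbf m$ in (4) gives $t_*+H\ge0$. Taking $\mathbf m'=-\mathbf m$ shows that $t_*$ is bounded below.

**The rays.** If $\mathbf m\in S_0$ minimizes $u-\mathbf b\cdot\mathbf m$, stationarity gives $\mathbf b=\nabla u+t\mathbf m$ for some $t$. For such a field, (4) implies

$$
[u(\mathbf m')-\mathbf b\cdot\mathbf m']-[u(\mathbf m)-\mathbf b\cdot\mathbf m]\ \ge\ (t-t_*)(1-\mathbf m\cdot\mathbf m'). \tag{S2}
$$

For $t<t_*$, the left side is negative for some $\mathbf m'$. Thus $\mathbf m$ is a minimizer exactly when $t\ge t_*$, and it is the only one when $t>t_*$.

The map $(t,\mathbf m)\mapsto\nabla u+t\mathbf m$ is consequently injective on $\{\mathbf m\in S_0,\ t>t_*\}$. Its derivative in $t$ is $\mathbf m$. Its derivative along $\boldsymbol\xi\perp\mathbf m$ is $(t+H)\boldsymbol\xi-(\nabla u\cdot\boldsymbol\xi)\mathbf m$. So its Jacobian is $\det(t+H)>0$, and it is a diffeomorphism onto an open set $\Omega$, with

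$$
d^db=|S|\det(t+H)\,dt\wedge\omega.
$$

Contracting with $\partial_t=\mathbf m$ gives (5).

We also need that $\mathbb R^d\setminus\Omega$ has dimension at most $d-1$. A point of this semialgebraic set either lies in $\mathbf s(S_0)$ or has a minimizer in $S\setminus S_0$. For any fixed minimizer, the touching function from (S1) fixes the component of $\mathbf b$ perpendicular to it. The second set therefore has dimension at most $(d-2)+1$.

**The flux.** By change of variables, (2) is the integral over $\mathbf m\in S$ of the signed number of preimages on the smooth part of $\partial V$.

For almost every $\mathbf m$, three conditions hold: $\mathbf m\in S_0$; $\mathbf m$ is a regular value, by Sard's theorem; and $\mathbf s(\mathbf m)\notin\partial V$, by admissibility. The preimages are then the crossings of the open ray with $\partial V$. Their number is bounded, so the integral converges absolutely.

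By (5), an outward crossing counts $+1$ and an inward crossing counts $-1$. The ray eventually leaves $V$ for good. The sum is thus 1 if $\mathbf s(\mathbf m)\in V$ and 0 otherwise. This proves Theorem 1. ∎

## II. The shape of the stretched Dirac monopole

For $d=3$, $u$ is smooth, so (S2) and (5) hold for every $\mathbf m$. As $\mathbf m'\to\mathbf m$ along a unit tangent $\boldsymbol\xi$, the quotient in (4) tends uniformly to $-\boldsymbol\xi\cdot H\boldsymbol\xi$. Hence $t_*$ is continuous, and $\Sigma=\mathbf s(S^2)$ is compact.

Map each $\mathbf b$ to $\mathbf s(\mathbf m)$, where $\mathbf m$ is a minimizer at $\mathbf b$. If there are several minimizers, (S2) shows that all give $\mathbf s(\mathbf m)=\mathbf b$. The map is therefore well defined and fixes $\Sigma$. It is continuous because limits of minimizers are minimizers. So $\Sigma$ is a retract of $\mathbb R^3$, and hence contractible.

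To derive (7) in either dimension, let $Q=\operatorname{diag}(a_i)\ge0$, with $a_d=0$. At $\mathbf b=Q\mathbf m$, the energy of $\mathbf m'$ is

$$
\tfrac12(\mathbf m'-\mathbf m)\cdot Q(\mathbf m'-\mathbf m)+\text{const}.
$$

Both $\mathbf m$ and its reflection $m_d\to-m_d$ minimize it. Thus $\mathbf s(\mathbf m)=Q\mathbf m$ almost everywhere. The first $r$ coordinates $\mathbf x$ of a uniform point on $S$ have density $(|S^{d-r-1}|/|S^{d-1}|)(1-|\mathbf x|^2)^{(d-r-2)/2}$. Rescaling gives (7).

## III. The second Chern number on large spheres

### A. The coefficient $\kappa_1$

Let $G_R=\{\mathbf m\in S_0:|\mathbf s(\mathbf m)|<R\}$. For large $R$, an open ray meets the sphere $|\mathbf b|=R$ exactly when $\mathbf m\in G_R$. It does so once, at $t=\sqrt{R^2-|\nabla u|^2}$, where $\mathbf m\cdot\boldsymbol\nu=t/R$.

By semialgebraicity and the dimension bound in Sec. I, for all but finitely many $R$ the ball is admissible and $\Omega$ covers almost all of its boundary. Computing the area of that boundary from (5) gives

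$$
1=\int_{G_R}(t/R)^3\det(1+H/t)\,d\omega.
$$

Since $C_2(R)=\omega(G_R)$,

$$
R[1-C_2(R)]=\int_{G_R}R\big[(t/R)^3\det(1+H/t)-1\big]\,d\omega. \tag{S3}
$$

On $G_R$ we have $-t\le H\le\Lambda$ and $t/R=1+O(R^{-2})$. The integrand is therefore bounded by a constant times $1+\|H\|$, and it tends pointwise to $\operatorname{tr}H$. Dominated convergence gives the limit (8).

The distributional Laplacian of $u$ integrates to zero. Hence $|S|\kappa_1$ is minus the total mass of its singular part, and is nonnegative. Suppose that locally $u=\min(u_1,u_2)$, where the smooth branches cross with different gradients. This crease contributes $\int|\nabla u_1-\nabla u_2|\,dA$, so $\kappa_1>0$.

### B. Creases are generic

We use a classical obstruction: *the doublet bundle over $S^4$ has no continuous line subbundle.* Indeed, all complex line bundles on $S^4$ are trivial, since $H^2(S^4,\mathbb Z)=0$. A splitting would therefore force $C_2=0$.

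If the minimizer in (3) were unique up to phase for every $\mathbf m$, compactness would make it continuous. So every interaction has some $\mathbf m$ with two distinct minimizers $\Phi_1,\Phi_2$.

Let $\mathcal O$ be the set of two-body interactions with the following property: at some $\mathbf m$ there are exactly two minimizers, both nondegenerate within the doublet, and their branches satisfy $\nabla u_1\ne\nabla u_2$. By the implicit function theorem, $\mathcal O$ is open and each member has a crease.

To prove that $\mathcal O$ is dense, take any two-body $\mathcal U$, with $\mathbf m,\Phi_1,\Phi_2$ as above. Put $w_j=\langle\mathcal T\Phi_j|\Phi\rangle$. On the doublet's Bloch sphere, $w_j$ has a single simple zero, at $\Phi_j$. Choose a unit spinor $\chi$ orthogonal to the doublet, and consider the two-body interaction

$$
\mathcal U+\varepsilon|w_1w_2|^2+\varepsilon'\operatorname{Re}\big[\langle\chi|\Phi\rangle\,w_2^*\,|w_2|^2\big]. \tag{S4}
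$$

For $\varepsilon>0$, the second term makes $\Phi_1$ and $\Phi_2$ the only minimizers on the doublet, both nondegenerate. The third term vanishes on the doublet. It has zero gradient at $\Phi_2$, and nonzero gradient at $\Phi_1$ in a direction orthogonal to the doublet.

The gradients $\nabla u_j$ are the derivatives of the interaction along (S1). Those variations, $\delta\Phi=\frac12(\delta\mathbf m\cdot\boldsymbol\Gamma)\Phi$, fill the orthogonal complement of the doublet. Hence $\nabla u_1\ne\nabla u_2$ for all but at most one $\varepsilon'$.

Thus $\mathcal O$ is dense. It is also semialgebraic, so its complement has lower dimension. This proves Theorem 2(a). ∎

### C. Time-reversal-invariant interactions

On a doublet, a two-body interaction has degree at most two in $\mathbf n$. Time reversal sends $\mathbf n\to-\mathbf n$. An invariant interaction therefore has the form $\mathbf n\cdot A\mathbf n$, with $A(\mathbf m)$ smooth in a local frame.

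At a given $\mathbf m$, every real symmetric $A$ occurs. To see this, take $\sum A_{ij}\langle O_i\rangle\langle O_j\rangle$, where the $O_i$ are the Pauli matrices of the doublet, extended by zero. They are odd under $\mathcal T$.

The parametric transversality theorem [16] now applies. For almost every interaction, $A$ is transverse to $\{\lambda_1=\lambda_2<\lambda_3\}$ and to $\{\lambda_1=\lambda_2=\lambda_3\}$. These have codimension 2 and 5. So the second is avoided on $S^4$, and $Z$ is a smooth closed surface with linear splitting.

If $Z$ were empty, the lowest eigenvector $\pm\mathbf n(\mathbf m)$ would be continuous. Since $S^4$ is simply connected, its sign could be chosen globally, contradicting Sec. III B. Almost every invariant interaction is therefore conical.

Now take any conical interaction. Near $z\in Z$, restrict $A$ to the span of its two lowest eigenvectors. In a smooth frame this gives $h+f_1\sigma_z+f_2\sigma_x$, so

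$$
u=h-|f|,\qquad f=(f_1,f_2).
$$

Here $h$ and $f$ are smooth, and $df(z)$ has singular values $k_1,k_2$. We claim that

$$
t_*(\mathbf m)\,|f(\mathbf m)|\to k_1(z)^2\qquad(\mathbf m\to z,\ \mathbf m\notin Z). \tag{S5}
$$

Write $f=f(\mathbf m)$ and $f'=f(\mathbf m')$. For $\mathbf m'$ near $\mathbf m$, the numerator in (4) is $|f'|-f\cdot f'/|f|+O(|\mathbf m'-\mathbf m|^2)$. The quotient is therefore

$$
\frac{|f'-f|^2-(|f'|-|f|)^2}{|f|\,|\mathbf m'-\mathbf m|^2}+O(1). \tag{S6}
$$

For $|\mathbf m'-\mathbf m|\le\delta$, this is at most $[k_1+O(\delta)+o(1)]^2/|f|+O(1)$. For $|\mathbf m'-\mathbf m|>\delta$, the quotient is $O(\delta^{-2})$. Letting $\mathbf m\to z$ and then $\delta\to0$ gives the upper bound in (S5).

For the lower bound, choose $f'\ne f$ with $|f'|=|f|$, so that $f'-f$ lies within an angle $o(1)$ of the direction of greatest stretching. This is possible because chords from a point of a circle take every direction except the tangent. The inverse function theorem on a normal slice gives an $\mathbf m'$ with $f(\mathbf m')=f'$ and

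$$
|\mathbf m'-\mathbf m|=[1+o(1)]\,|f'-f|/k_1.
$$

Substitution in (S6) proves (S5). The convergence is uniform because $Z$ is compact.

Outside any neighborhood of $Z$, $t_*$ is bounded. Also $|\mathbf s|^2=t_*^2+|\nabla u|^2$. The set $\{|\mathbf s|>R\}$ therefore lies between the two tubes $|f|<[1\mp o(1)]k_1^2/R$. Their cross-sections have area $[1+o(1)]\pi k_1^3/(k_2R^2)$. Integrating over $Z$ and dividing by $|S^4|=8\pi^2/3$ gives (9). ∎

## IV. The two model interactions

On the doublet, write $\langle\tau_z\rangle=\mathbf v_1\cdot\mathbf n$ and $\langle\sigma_z\rangle=\mathbf v_2\cdot\mathbf n$. Put $\rho_1^2=m_1^2+m_2^2$ and $\rho_2^2=m_3^2+m_4^2$. The traces $\frac12\operatorname{Tr}(POPO')$, with $O,O'\in\{\tau_z,\sigma_z\}$, give

$$
|\mathbf v_1|^2=1-\rho_1^2,\qquad|\mathbf v_2|^2=1-\rho_2^2,\qquad\mathbf v_1\cdot\mathbf v_2=m_5.
$$

Also $\langle\tau_z\sigma_z\rangle=m_5$.

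For $\gamma>0$, choose $\mathbf n$ perpendicular to both vectors. This gives $u_{\rm I}=0$ and $u_{\rm II}=\gamma m_5^2/2$.

For $\gamma<0$, we get $u_{\rm I}=-|\gamma|(1-\rho_1^2)/2$. For model II, $A=\frac\gamma2(m_5^2+\mathbf v_1\mathbf v_1^T+\mathbf v_2\mathbf v_2^T)$, with eigenvalues

$$
\lambda_{1,2}=-\frac{|\gamma|}4\Big[1+3m_5^2\pm\sqrt{(\rho_1^2-\rho_2^2)^2+4m_5^2}\Big],\qquad\lambda_3=-\frac{|\gamma|}2m_5^2.
$$

Thus $Z$ is the torus $m_5=0$, $\rho_1=\rho_2=1/\sqrt2$, of area $2\pi^2$, and $\lambda_3>\lambda_2$ on it. There the functions $\rho_1^2-\rho_2^2$ and $2m_5$ have orthogonal gradients of length 2. Hence $k_1=k_2=|\gamma|/2$, and (9) gives (11).

## V. The interaction in terms of the Chern numbers

By Fubini's theorem, the ball of radius $R$ is admissible for almost every center. By (6), its Chern number, as a function of the center, is the convolution of $\mu$ with the indicator of a ball. The Fourier transform of that indicator is nonzero on a dense set, and the transform of $\mu$ is continuous. The data therefore determine $\mu$.

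The functional (12) is finite, since $|E_v(\mathbf b)+|\mathbf b||\le\max|v|$. Using $E_u(\mathbf s(\mathbf m))=u(\mathbf m)-\mathbf s(\mathbf m)\cdot\mathbf m$, we obtain

$$
J[u]-J[v]=\int_S\big[v(\mathbf m)-\mathbf s(\mathbf m)\cdot\mathbf m-E_v(\mathbf s(\mathbf m))\big]\,d\omega\ \ge0.
$$

Equality requires almost every $\mathbf m$ to minimize $v(\mathbf m')-\mathbf s(\mathbf m)\cdot\mathbf m'$. Stationarity then gives $\nabla v=\nabla u$ almost everywhere. Both functions are Lipschitz, so $v-u$ is constant. Conversely, adding a constant to $u$ leaves $J$ unchanged. This proves Theorem 3. ∎

## VI. The Berry flux of $N$ bosons

Below, $c$ denotes constants independent of $N$. Put $\mathbf x=\mathbf X/N$. Since $[x_a,x_b]=2i\epsilon_{abc}x_c/N$, reordering a fixed polynomial in $\mathbf x$ changes it by $O(1/N)$ in norm.

We use the standard coherent-state bounds [17]. The expectation of such a polynomial in a product state equals its classical value up to $O(1/N)$. If a Hermitian polynomial is classically nonnegative on $S^2$, the operator is at least $-c/N$.

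Counting commutators also gives the sum rule

$$
\langle X_a\psi|K|X_a\psi\rangle=\tfrac12\langle[X_a,[\hat H_N,X_a]]\rangle\le cN, \tag{S7}
$$

uniformly for bounded $\mathbf b$.

**Depletion.** Fix $\mathbf b\notin\Sigma$, so that $\epsilon=t-t_*>0$. Choose axes with $\mathbf m=\mathbf e_3$, and let $\hat n=(N-X_3)/2$. The coherent-state bounds applied to (S2) give

$$
K\ge2\epsilon\hat n-c.
$$

Taking the expectation in $\psi$ gives $\langle\hat n\rangle\le c$. Taking it in $\hat n\psi$ and using (S7) gives

$$
2\epsilon\langle\hat n^3\rangle\le c\langle\hat n^2\rangle+cN.
$$

With $\langle\hat n^2\rangle^2\le\langle\hat n\rangle\langle\hat n^3\rangle$, this yields $\langle\hat n^3\rangle=O(N)$ and $\|\hat n\psi\|=O(N^{1/4})$.

The operators $X_1,X_2$ connect $n$ and $n+1$ with matrix elements of modulus at most $\sqrt{N(n+1)}$. So for $a,b\in\{1,2\}$,

$$
\|X_a\psi\|=O(N^{1/2}),\qquad\|X_aX_b\psi\|=O(N^{5/4}). \tag{S8}
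$$

**The collective mode.** With $e(\mathbf x)=u(\mathbf x)-\mathbf b\cdot\mathbf x$, the equation of motion is

$$
i[\hat H_N,\mathbf X]=2N\,(\partial_{\mathbf x}e)\times\mathbf x+O(1).
$$

Expand its transverse components about $\mathbf e_3$. The constant term vanishes by stationarity. The term linear in $x_1,x_2$ has matrix $L=2\mathcal R(t+H)$, where $\mathcal R$ is a quarter-turn. Its eigenvalues are $\pm i\Delta$, with

$$
\Delta^2=4\det(t+H)>0.
$$

Every remaining term contains a factor $x_3-1=-2\hat n/N$ or a transverse product $x_ax_b$. Move that factor to the right and use the depletion bounds. For the bounded vectors $\phi_a=X_a\psi/\sqrt N$, this gives

$$
iK\phi_a=\sum_{b=1}^2L_{ab}\phi_b+O(N^{-1/4}).
$$

Diagonalizing $L$ produces combinations $\phi_\pm$ with $(K\mp\Delta)\phi_\pm\to0$. Since $K\ge0$, both $\phi_-$ and $K\phi_-$ tend to zero. Hence $(K-\Delta)\phi_a\to0$ for $a=1,2$.

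The function $(K^2+\eta^2)^{-1}$ is Lipschitz in $K$, so on these vectors it may be replaced by $(\Delta^2+\eta^2)^{-1}$. Moreover,

$$
\operatorname{Im}\langle\phi_1|\phi_2\rangle=\langle X_3\rangle/N\to1.
$$

In $F^\eta_{a3}$ we may replace $X_3$ by $-2\hat n$, because the constant contributes nothing to the imaginary part. Thus $F^\eta_{a3}=O(N^{3/4})$. Altogether,

$$
\frac{F^\eta_{ab}}N\to\frac{2\epsilon_{abc}m_c}{4\det(t+H)+\eta^2}\qquad(\mathbf b\notin\Sigma). \tag{S9}
$$

**Integration across the singular manifold.** Write

$$
\frac1{K^2+\eta^2}=\frac1{\eta^2}-\frac1{\eta^2}\frac{K^2}{K^2+\eta^2},\qquad0\le\frac{K^2}{K^2+\eta^2}\le\frac K{2\eta}.
$$

The first term contributes a spin commutator to (13). The second is controlled by (S7) and the Cauchy–Schwarz inequality. Therefore

$$
|F^\eta_{ab}|/N\le c(\eta^{-2}+\eta^{-3})
$$

on all of $\partial V$, for any choice of ground state.

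The set $\Sigma\cap\partial V$ has zero area. Indeed, $\mathbf s$ is smooth on $S_0$, the set $\mathbf s^{-1}(\partial V)$ is null by admissibility, and $\mathbf s(S\setminus S_0)$ has dimension at most one. Dominated convergence with (S9) gives the first formula in (14).

Its integrand is bounded in modulus by $|\mathbf B\cdot\boldsymbol\nu|$, which is integrable by Sec. I. Letting $\eta\to0$ and applying Theorem 1 gives the second formula. This proves Theorem 4. ∎
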